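\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Pro-isomorphic zeta functions without rigidity]{Pro-isomorphic zeta functions under base extension without rigidity}
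\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be an arbitrary Lie lattice and $K$ a number field. Outside a finite set of primes independent of $K$, we show that the pro-isomorphic zeta function of $\cL\otimes\cO_K$ has a fine Euler decomposition, up to an explicit factor coming from abelian summands. At every prime we give a denominator whose exponents are linear in $[K:\Q]$. This removes the hypotheses from a theorem of Berman, Glazer, and Schein. The local factors need not be finitely uniform, but they satisfy functional equations for all naturally graded lattices, and so for all lattices of class two. For graded lattices we determine their degrees. This proves a conjecture of Berman, Klopsch, and Onn on symmetry factors, with gradings taken over $\Q$, and refutes its stronger form. We also continue the global zeta function beyond its abscissa of convergence.
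\end{abstract}
\maketitle

\section{Introduction}

Grunewald, Segal, and Smith~\cite{GSS} attached several Dirichlet series to a finitely generated torsion-free nilpotent group in order to study its subgroup growth. One of them, the pro-isomorphic zeta function, counts the subgroups of finite index that have the same profinite completion as the whole group. It is an Euler product, and almost all of its factors can be computed in an associated Lie ring~\cite[\S4]{GSS}.

Berman, Glazer, and Schein~\cite{BGS} described how these factors change when scalars are extended to a ring of algebraic integers, provided that the Lie ring is rigid in a suitable sense. We give a description that needs no such hypothesis. We then treat the questions on uniformity, functional equations, and analytic continuation that are raised in~\cite{BGS}.

\subsection{Lie rings and the fine Euler decomposition}
A \emph{Lie lattice} is a free $\Z$-module $\cL$ of finite rank with a Lie bracket; we put $L=\cL\otimes\Q$. Let $b_j(\cL)$ be the number of subrings $\mathcal M$ of index $j$ with $\mathcal M\otimes\Z_p\simeq\cL\otimes\Z_p$ for all $p$. The pro-isomorphic zeta function of $\cL$ is
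\[
\zeta^\wedge_{\cL}(s)=\sum_{j\ge1}b_j(\cL)j^{-s}=\prod_p\zeta^\wedge_{\cL,p}(s).
\]
For a finite extension $F/\Q_p$ with valuation ring $\cO$, set $\cL_\cO=\cL\otimes\cO$ and
\[
\cZ_{\cL,F}(s,u)=\sum_{\mathcal M}[\cL_\cO:\mathcal M]^{-s}\,[Z(\cL_\cO):Z(\mathcal M)]^{u}.
\]
Here $Z$ denotes the center, and $\mathcal M$ runs over the $\cO$-subalgebras of $\cL_\cO$ that are isomorphic to $\cL_\cO$. Thus $\zeta^\wedge_{\cL,p}(s)=\cZ_{\cL,\Q_p}(s,0)$.

Write $L=L_0\oplus\Q^a$, where $\Q^a$ is abelian and $Z(L_0)\le\gamma_2L_0=[L_0,L_0]$. Put
\[
\cL_0=\cL\cap L_0,\qquad m=\dim L_0/\gamma_2L_0,\qquad u_d=d(m+a)-m .
\]
For a number field $K$ we view $\cL\otimes\cO_K$ as a Lie lattice over $\Z$. A prime $\p$ of $K$ has completion $K_\p$ and residue field $k_\p$, of cardinality $q_\p$.

\begin{thm}\label{thm:main}
Let $\cL$ be any Lie lattice. There exist a finite set $S$ of primes, a finite family of triples of integers $(\nu_i,N_i,M_i)_{i\in J}$ with $N_i\ge1$, and smooth $\Z[1/S]$-schemes $\cG$ and $\cD_I^\circ$ for $I\subseteq J$, with the following properties. Let $K$ be any number field, let $d=[K:\Q]$, and put $x_{i,\p}=q_\p^{M_iu_d-\nu_i-N_is}$.
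\begin{enumerate}
\item For every prime $p$,
\[
\zeta^\wedge_{\cL\otimes\cO_K,p}(s)\prod_{j=0}^{ad-1}(1-p^{dm+j-s})\prod_{\p|p}\prod_{i\in J}(1-x_{i,\p})\in\Q[p^{-s}].
\]
\item For every $p\notin S$, and for every $p$ if $L$ is absolutely indecomposable,
\[
\zeta^\wedge_{\cL\otimes\cO_K,p}(s)=\prod_{j=0}^{ad-1}\frac1{1-p^{dm+j-s}}\;\prod_{\p|p}\cZ_{\cL_0,K_\p}(s,u_d).
\]
\item For every $\p$ dividing a prime $p\notin S$,
\[
\cZ_{\cL_0,K_\p}(s,u_d)=\frac1{|\cG(k_\p)|}\sum_{I\subseteq J}|\cD_I^\circ(k_\p)|\prod_{i\in I}\frac{(q_\p-1)x_{i,\p}}{1-x_{i,\p}} .
\]
\end{enumerate}
\end{thm}

The closest earlier result is~\cite[Theorem~1.3]{BGS}. It assumes that $a=0$ and that $L\otimes\Q_p$ is rigid over its center, a notion going back to Segal~\cite{Segal}. The denominator it provides at all such primes depends on $d$ in an unspecified way; linear dependence is proved there for almost all primes and predicted for the rest~\cite[Remark~4.2]{BGS}. We show in Corollary~\ref{cor:rigid} that rigidity is equivalent to absolute indecomposability. Hence the earlier theorem applies at all primes or at none, and Theorem~\ref{thm:main} covers both cases. Base extensions of three further lattices, one with an abelian summand, are computed in~\cite{BKO}.

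The exceptional set in part (2) cannot be dispensed with in general; see Section~\ref{sec:badprime}.

\subsection{Uniformity}
A zeta function is \emph{finitely uniform} if there are finitely many $W_i\in\Q(X,Y)$ such that each local factor is some $W_i(p,p^{-s})$. This holds for the families in~\cite[Theorem~1.1]{BGS}. It can fail for subring and ideal zeta functions~\cite{dS01}, and the pro-isomorphic case is left open in~\cite[\S1.1]{BGS}. The next result shows that the point counts in Theorem~\ref{thm:main}(3) cannot be eliminated.

\begin{thm}\label{thm:nonuniform}
There is a Lie lattice $\cL$ of class two and rank $37$, with $L$ absolutely indecomposable, such that $\zeta^\wedge_{\cL\otimes\cO_K}(s)$ is not finitely uniform for any number field $K$.
\end{thm}

\subsection{Functional equations}
A \emph{grading} of a Lie algebra or lattice is a decomposition $\bigoplus_{j\ge1}L_j$ with $[L_i,L_j]\subseteq L_{i+j}$. Its weight is $\sum_j j\operatorname{rk}L_j$, and $\wt(\cdot)$ denotes the least weight of a grading. We call $L$ \emph{naturally graded} if it has a grading for which $L_1$ generates $L$. Such a grading has weight $\sum_j\dim\gamma_jL$, which is minimal. Every Lie algebra of class two is naturally graded.

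Functional equations are known under conditions on the automorphism group and its representation~\cite{dSL,Berman}, most recently for quasi-split reductive groups satisfying a condition on a cone of cocharacters~\cite{dS26}. They can fail in class four~\cite{BK}. Whether they always hold in class two is recorded as open in~\cite[\S1.2]{MS}.

Let $\bG$ be the identity component of the algebraic group $\Aut L$. Let $e$ be the dimension of a maximal unipotent subgroup of $\bG_{\overline\Q}$, and let $r_F$ be the rank of a maximal split torus of $\bG_F$. We write $q$ for the residue cardinality of $F$. The operation $q\to q^{-1}$ is recalled in Section~\ref{sec:inversion}.

\begin{thm}\label{thm:funeq}
Suppose that $L=\bigoplus L_j$ is naturally graded. Put $w=\wt(L)$, $w'=\sum_j j\dim(Z(L)\cap L_j)$, and $\kappa=\sum_j j\dim\operatorname{Der}_jL$, where $\operatorname{Der}_jL$ is the space of derivations of degree $j$. For almost all $p$, all finite $F/\Q_p$, and all integers $u\ge0$,
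\[
\cZ_{\cL,F}(s,u)\big|_{q\to q^{-1}}=(-1)^{r_F}q^{\,e+\kappa+uw'-ws}\,\cZ_{\cL,F}(s,u).
\]
In particular, $\zeta^\wedge_{\cL,p}(s)$ satisfies a functional equation for almost all $p$.
\end{thm}

For the Heisenberg lattice, $(e,\kappa,w,w',r_F)=(3,2,4,2,2)$. Taking $u=u_d=2d-2$ gives the symmetry factor $q^{4d+1-4s}$ of~\cite[\S5.2]{BGS}.

The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{thm}\label{thm:degree}
Suppose that $L$ admits a grading. For almost all $p$, all finite $F/\Q_p$, and all integers $u\ge0$, the degree of $\cZ_{\cL,F}(s,u)$ in $q^{-s}$ is $-\wt(L\otimes F)$.
\end{thm}

\begin{cor}\label{cor:conj}
Suppose that $L$ admits a grading. Let $W_1,\dots,W_l\in\Q(X,Y)$ be such that $\zeta^\wedge_{\cL,p}(s)$ is one of the $W_i(p,p^{-s})$ for almost all $p$, each $W_i$ occurring infinitely often. If $W_i(X^{-1},Y^{-1})=\pm X^{A_i}Y^{B_i}W_i(X,Y)$ for all $i$, then $B_i=\wt(L)$ for all $i$.
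\end{cor}

This is the conjecture of Berman, Klopsch, and Onn stated as~\cite[Conjecture~1.4]{BGS}, with one correction: the minimal weight must be taken over gradings of $L$. With $\wt(\cL)$ in place of $\wt(L)$ the statement is false (Section~\ref{sec:integral}). The stronger~\cite[Conjecture~1.8]{BKO} drops the functional equations and predicts that almost all local factors of a graded lattice have degree $\wt(\cL)$, up to sign. That is false even with $\wt(L)$ (Section~\ref{sec:twist}), and Theorem~\ref{thm:degree} is its correct form.

If $L$ is graded, or naturally graded, then so is $L_0$, which is isomorphic to the quotient of $L$ by a graded complement of $Z(L)\cap\gamma_2L$ in $Z(L)$. Theorems~\ref{thm:funeq} and~\ref{thm:degree} then apply to the factors in Theorem~\ref{thm:main}(2), including those at primes ramified in $K$. For gradings that are not natural, we do not decide when a functional equation holds.

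\subsection{Abscissa of convergence}
The abscissa of convergence of $\zeta^\wedge_\cL(s)$ is rational~\cite{HMR}. Continuation beyond it is asked for in~\cite[\S1.5]{BGS}, where the abscissa is also observed to be linear in $d$ in many examples. Let $\alpha(d)$ be the largest of the numbers
\[
\frac{1-\nu_i+M_iu_d}{N_i}\quad(i\in J),\qquad\text{and, if $a>0$,}\quad d(m+a).
\]

\begin{thm}\label{thm:abscissa}
Let $K$ have degree $d$, and suppose that $\zeta^\wedge_{\cL\otimes\cO_K}(s)\neq1$. Its abscissa of convergence is $\alpha(d)$, a convex piecewise linear function of $d$ alone. It continues meromorphically to $\operatorname{Re}s>\alpha(d)-\eta$, where $\eta>0$ depends only on $\cL$. If $\beta\geq1$ is the order of its pole at $\alpha(d)$, then $\sum_{j\le x}b_j(\cL\otimes\cO_K)\sim c\,x^{\alpha(d)}(\log x)^{\beta-1}$ for some $c>0$.
\end{thm}

\subsection{Overview}
We replace rigidity by the Wedderburn--Malcev theorem, applied to the centroid. What this yields is a form of the Krull--Schmidt theorem for Lie algebras; compare~\cite[\S3]{FGH}. We then integrate out the central automorphisms, following the idea of~\cite[Proposition~3.14]{BGS}. The weighted count $\cZ$ is modeled on~\cite[\S4]{BGS}.

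Next we resolve the singularities of the closure of $\bG$ in $\End L$. The integrand becomes monomial, so the methods of Denef~\cite{Denef} and of du Sautoy and Grunewald~\cite{dSG} apply; see also~\cite{CLT}.

Denef and Meuser~\cite{DM} and Voll~\cite{Voll} derive functional equations from Poincar\'e duality on projective varieties. Our varieties are not projective, but a grading contracts them onto projective ones. The outcome is a reciprocity law that exchanges the count of subalgebras of $\cL_\cO$ with the count of those inside $\pi\cL_\cO$, for a uniformizer $\pi$. It takes the place of the reciprocity for cones used in~\cite{Berman,dS26}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:main}(2), and Section~\ref{sec:uniform} proves the other two parts and Theorem~\ref{thm:abscissa}. Section~\ref{sec:fe} treats functional equations and degrees. Section~\ref{sec:examples} contains the examples, including the proof of Theorem~\ref{thm:nonuniform}.

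\subsection{Notation}
Linear maps act on the right, and $n=\dim L$. A non-Archimedean local field $F$ has valuation ring $\cO$, uniformizer $\pi$, and residue field $k$ of cardinality $q$, with $|\pi|=q^{-1}$. The extension of $k$ of degree $f$ is $k_f$. We write $L_F=L\otimes F$, and $\varepsilon(g)$ for the determinant of an automorphism $g$ on the center.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $p$-adic integral}
Let $\mu$ be the right Haar measure on $\Aut(L_F)$ giving $\Aut(\cL_\cO)$ measure one. The subalgebras counted by $\cZ_{\cL,F}$ are the $\cL_\cO g$ with $g\in\Aut(L_F)\cap\End(\cL_\cO)$, and they correspond to the cosets $\Aut(\cL_\cO)g$. As in~\cite[Proposition~3.4]{GSS}, it follows that
\begin{equation}\label{eq:integral}
\cZ_{\cL,F}(s,u)=\int_{\Aut(L_F)\cap\End(\cL_\cO)}|\det g|^s\,|\varepsilon(g)|^{-u}\,d\mu(g).
\end{equation}
For the abelian lattice $\Z^b$ and $u=0$ this is $\prod_{j=0}^{b-1}(1-q^{j-s})^{-1}$.

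\begin{lem}\label{lem:points}
Let $\mathcal V$ be a scheme of finite type over $\Z$ with smooth generic fiber $V$. For almost all $p$ and all finite $F/\Q_p$, every connected component of $V_F$ that has an $F$-point contains a point of $\mathcal V(\cO)$.
\end{lem}
\begin{proof}
A connected component $V'$ of $V$ is geometrically irreducible over some number field $E'$. After inverting finitely many primes, it extends to an open subscheme of $\mathcal V$ that is smooth over the integers of $E'$, with geometrically irreducible fibers. A component of $V_F$ with an $F$-point has the form $V'\times_{E'}F$. For large $p$ its reduction has a $k$-point by the Lang--Weil estimate, and this point lifts by Hensel's lemma.
\end{proof}

\subsection{Inversion of the prime}\label{sec:inversion}
If $V$ is a variety over $k$, then $|V(k_f)|=\sum_j\pm\alpha_j^f$ for suitable nonzero algebraic numbers $\alpha_j$. Let $\#V(f)$ denote the right-hand side, for any $f\in\Z$. If $C$ is smooth, projective, and equidimensional, then Poincar\'e duality gives
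\begin{equation}\label{eq:duality}
\#C(-f)=q^{-f\dim C}\,\#C(f).
\end{equation}
In this case the $\alpha_j$ are units at every prime $\ell\nmid q$, and hence
\begin{equation}\label{eq:limit}
\#C(j!-1)\longrightarrow\#C(-1)\quad\text{in $\Q_\ell$, as $j\to\infty$.}
\end{equation}

Suppose that a local zeta function over the unramified extension of $F$ of degree $f$ is given, for all $f\geq 1$, by one rational expression in $q^f$, in $Y=q^{-fs}$, and in numbers $\#V(f)$. Following~\cite{DM,Voll}, the operation $q\to q^{-1}$ sets $f=-1$ and replaces $Y$ by $Y^{-1}$. The result does not depend on the expression, since an exponential sum that vanishes for all $f\ge1$ vanishes identically. An expression $W(q^f,Y)$ is sent to $W(q^{-1},Y^{-1})$; see also~\cite{Rossmann}.

\section{Rigidity}\label{sec:rigidity}

\subsection{The centroid}
Let $V\ne0$ be a finite-dimensional Lie algebra over a field $\Bbbk$ of characteristic zero, with $Z(V)\le\gamma_2V$. Its centroid $C$ is the algebra of linear maps $c$ such that $[x,y]c=[xc,y]=[x,yc]$ for all $x,y$. An element of $C$ kills $\gamma_2V$ if and only if its image is central. Such elements form the ideal
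\[
\mathfrak j=\Hom(V/\gamma_2V,Z(V)).
\]
We have $\mathfrak j^2=0$ and $1+\mathfrak j\le\Aut V$. Since $[x,y]cc'=[xc,yc']=[x,y]c'c$, the algebra $C/\mathfrak j$ is commutative.

By Wedderburn's theorem, $C=E\oplus\operatorname{rad}C$ for some commutative \'etale subalgebra $E$. We call such a subalgebra \emph{full}. Idempotents of $C$ correspond to decompositions of $V$ into two ideals, and idempotents lift modulo the radical. So an \'etale subalgebra $E$ is full if and only if the summands $V\otimes_{E,\tau}\overline\Bbbk$, for $\tau:E\to\overline\Bbbk$, are all indecomposable. This has two consequences:
\begin{itemize}
\item $V$ is absolutely indecomposable if and only if $\Bbbk$ is full.
\item If $E$ is full for $V$ and $R$ is an \'etale $\Bbbk$-algebra, then $E\otimes R$ is full for the $\Bbbk$-Lie algebra $V\otimes R$.
\end{itemize}

\begin{pro}\label{pro:centroid}
Let $E$ be full. Every automorphism of $V$ has the form $g(1+\phi)$, where $\phi\in\mathfrak j$ and $g$ is an automorphism normalizing $E$.
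\end{pro}
\begin{proof}
If $g'\in\Aut V$, then $E'=g'^{-1}Eg'$ is also full. By Malcev's theorem, any two complements of the radical of a finite-dimensional algebra are conjugate under $1+\operatorname{rad}$. In the commutative algebra $C/\mathfrak j$ the complement is therefore unique, so $E'\subseteq E\oplus\mathfrak j$. The same theorem, applied to $E\oplus\mathfrak j$, gives $\phi\in\mathfrak j$ with $(1+\phi)E'(1+\phi)^{-1}=E$. Take $g=g'(1+\phi)^{-1}$.
\end{proof}

By~\cite[Definition~3.8]{BGS}, $V$ is \emph{rigid over its center} if the following holds for every finite extension $K/\Bbbk$. The algebraic group $\Aut_\Bbbk(V\otimes K)$ is generated by the automorphisms that are trivial modulo the center, the $K$-linear automorphisms, and the automorphisms of $K$.

\begin{cor}\label{cor:rigid}
Suppose that $\Bbbk\ne\overline\Bbbk$. Then $V$ is rigid over its center if and only if it is absolutely indecomposable.
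\end{cor}
\begin{proof}
It suffices to consider $\overline\Bbbk$-points. Put $R=K\otimes\overline\Bbbk$. If $V$ is absolutely indecomposable, then $R$ is full for $V\otimes R$. An automorphism normalizing $R$ is the product of an $R$-linear automorphism and an automorphism of $R$, so Proposition~\ref{pro:centroid} gives rigidity.

For the converse, which is essentially in~\cite[\S3.5]{BGS}, let $V\otimes\overline\Bbbk=V'\oplus V''$ with both summands nonzero, and so nonabelian. Take $K\neq\Bbbk$. The automorphism of $(V'\oplus V'')^{[K:\Bbbk]}$ that interchanges two copies of $V'$ and fixes the other summands is not $R$-semilinear modulo the center.
\end{proof}

\subsection{Automorphisms of a base extension}
Fix $K$ and $p$. Put $R=K\otimes\Q_p=\prod_{\p|p}K_\p$ and $\cO_R=\cO_K\otimes\Z_p$. Consider the $\Q_p$-Lie algebra $V=L\otimes R=V_0\oplus V_1$, where $V_0=L_0\otimes R$ and $V_1\simeq\Q_p^{ad}$. Set $\Lambda=\cL\otimes\cO_R$, $\Lambda_0=\cL_0\otimes\cO_R$, and $\Gamma=\Aut_{\Q_p}V$.

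Let $\n$ consist of the $\Q_p$-linear maps $V\to Z(V)$ that kill $\gamma_2V$ and send $Z(V)$ into $\gamma_2V$. Thus
\begin{equation}\label{eq:n}
\n=\Hom_{\Q_p}(V_0/\gamma_2V_0,\,Z(V_0)\oplus V_1)\oplus\Hom_{\Q_p}(V_1,Z(V_0)).
\end{equation}
This is a nilpotent algebra, stable under left and right multiplication by $\Gamma$, and $1+\n$ is a normal subgroup of $\Gamma$. Define
\begin{align*}
\cE&=\End_R(V_0)\times\End_{\Q_p}(V_1),&
\Gamma_1&=\Gamma\cap\cE=\prod_{\p|p}\Aut(L_0\otimes K_\p)\times\GL_{ad}(\Q_p),\\
\n_1&=\n\cap\cE,&
\Gamma_2&=\Gamma\cap(\cE+\n)=\Gamma_1(1+\n).
\end{align*}
Note that $\n_1=\Hom_R(V_0/\gamma_2V_0,Z(V_0))$.

\begin{lem}\label{lem:components}
The closed subgroup $\Gamma_2$ has finite index in $\Gamma$. There is a finite set $S$, independent of $K$ and empty if $L$ is absolutely indecomposable, such that for $p\notin S$ we have $\Lambda=\Lambda_0\oplus(\Lambda\cap V_1)$ and $\Gamma=\Aut(\Lambda)\Gamma_2$.
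\end{lem}
\begin{proof}
We may assume that $L_0\ne0$. Choose $S$ so that $\cL[1/S]$ splits along $L=L_0\oplus\Q^a$, and let $E$ be full for $L_0$. The off-diagonal blocks of any $g\in\Gamma$ form an element $\phi\in\n$. Hence $g(1-g^{-1}\phi)$ is a block diagonal element of $\Gamma$. By Proposition~\ref{pro:centroid}, the coset $g\Gamma_2$ contains an automorphism $g_0$ of $V_0$, extended by the identity on $V_1$, that normalizes $E\otimes R$. Let $\sigma$ be the automorphism of $E\otimes R$ that it induces. Two such elements with the same $\sigma$ differ by an $R$-linear map, so they lie in the same coset. This proves that the index is finite.

It remains to find an automorphism of $\Lambda_0$ that induces $\sigma$. If $E=\Q$, take $1\otimes\sigma$. In general, enlarge $S$ so that $\cO_E[1/S]$ is \'etale and preserves $\cL_0[1/S]$. Let $\mathcal V$ be the scheme of Lie isomorphisms between the two pullbacks of $\cL_0[1/S]$ to $\cO_E\otimes\cO_E[1/S]$. Its generic fiber is smooth, being geometrically a union of torsors under algebraic groups. Enlarge $S$ so that Lemma~\ref{lem:points} applies to $\mathcal V$.

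For $p\notin S$, the ring $\cO_E\otimes\cO_R$ is the maximal order of $E\otimes R$, which is a product of local fields. Let $\tau:E\to E\otimes R$ be the inclusion. A $\sigma$-semilinear automorphism of $V_0$ is the same as an $(E\otimes R)$-point of $\mathcal V$ lying over $(\sigma\circ\tau,\tau)$. It preserves $\Lambda_0$ exactly when the point is integral. Now apply Lemma~\ref{lem:points} to each field factor of $E\otimes R$.
\end{proof}

\subsection{The fine Euler decomposition}
Let $\mu_1,\mu_2$ be right Haar measures on $\Gamma_1,\Gamma_2$. We write elements of $\Gamma_1$ as $h=((h_\p)_\p,h_1)$.

\begin{lem}\label{lem:integrate}
Let $\Omega$ be a full $\Z_p$-lattice in $\End_{\Q_p}V$. There is a full lattice $\Omega_1\subset\cE$ with $\Omega_1+\n_1=(\Omega+\n)\cap\cE$. For any such $\Omega_1$ there is a constant $c>0$ such that
\[
\int_{\Gamma_2\cap\Omega}|\det g|_p^s\,d\mu_2=c\int_{\Gamma_1\cap\Omega_1}|\det h_1|_p^{s-dm}\prod_{\p|p}|\det h_\p|_\p^s\,|\varepsilon(h_\p)|_\p^{-u_d}\,d\mu_1 .
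\]
\end{lem}
\begin{proof}
The lattice $(\Omega+\n)/\n$ meets the subspace $\cE/\n_1$ in a lattice, so $\Omega_1$ exists.

We write both sides as integrals over $\Gamma_2/(1+\n)=\Gamma_1/(1+\n_1)$. Haar measure on $1+\n$ is the additive measure of $\n$, since translations are affine maps with unipotent linear part. For $h\in\Gamma_1$, the set $\{\phi\in\n:(1+\phi)h\in\Omega\}$ is empty unless $h\in\Omega+\n$. In that case its measure is
\[
\operatorname{vol}(\Omega\cap\n)\,\big|\det(\phi\mapsto\phi h)\big|_p^{-1}.
\]
The same holds for $\n_1$ and $\Omega_1$, and the conditions $h\in\Omega+\n$ and $h\in\Omega_1+\n_1$ are equivalent.

As a right $\Gamma_1$-module, $\n$ is a sum of $d(m+a)$ copies of $Z(V_0)$ and $dm$ copies of $V_1$, by~\eqref{eq:n}. The module $\n_1$ is a sum of $m$ copies of $Z(V_0)$. So the ratio of the two measures is a constant times $|\det h_1|_p^{-dm}\prod_\p|\varepsilon(h_\p)|_\p^{-u_d}$.
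\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $p$ lie outside the set of Lemma~\ref{lem:components}, and take $\Omega=\End(\Lambda)$. By that lemma, the left-hand side in Lemma~\ref{lem:integrate} is a constant multiple of $\zeta^\wedge_{\cL\otimes\cO_K,p}(s)$.

Choose a $\Z$-basis of $\cL_0$ adapted to $Z(L_0)\le\gamma_2L_0$. Then $\n$ consists of all matrices supported in certain blocks. Projection onto these blocks maps $\Omega$ into $\Omega$ and $\cE$ into $\n_1$. We may therefore take $\Omega_1=\Omega\cap\cE$. By~\eqref{eq:integral}, the right-hand side in Lemma~\ref{lem:integrate} is then a constant multiple of the asserted product. Both are power series in $p^{-s}$ with constant term $1$, so they are equal.
\end{proof}

\section{Uniform rationality}\label{sec:uniform}

\subsection{A resolution}\label{sec:resolution}
Let $\cL$ be any Lie lattice, and put $\delta=\dim\bG$. The group $\bG$ is the locus $\det\ne0$ in its closure in $\End L$. Resolve this closure and then principalize $\det$. In characteristic zero both steps can be done functorially, so that group actions lift~\cite[Theorems~3.35, 3.36 and \S3.9.1]{Kollar}. We obtain a smooth variety $\widetilde\bG\supseteq\bG$ and a projective morphism $\rho:\widetilde\bG\to\End L$ such that:
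\begin{itemize}
\item $\rho^{-1}(\GL(L))=\bG$, and $\rho$ is the inclusion on $\bG$;
\item $\widetilde\bG\setminus\bG$ is a divisor with normal crossings whose $\Q$-irreducible components $D_i$, for $i\in J$, are smooth;
\item left multiplication by $\bG$ extends to $\widetilde\bG$.
\end{itemize}
Let $\omega$ be a nonzero right-invariant $\delta$-form on $\bG$. None of $\det$, $\varepsilon$, $\omega$ has a zero or pole on $\bG$, so we can define integers by
\[
\operatorname{div}(\det)=\sum N_iD_i,\qquad\operatorname{div}(\varepsilon)=\sum M_iD_i,\qquad\operatorname{div}(\omega)=\sum(\nu_i-1)D_i .
\]
Here $N_i\ge1$. Put $x_i=q^{M_iu-\nu_i-N_is}$. The data in Theorem~\ref{thm:main} are those attached in this way to $\cL_0$.

\begin{lem}\label{lem:allprimes}
Let $F/\Q_p$ be finite, let $u\in\Z$, and let $\Omega\subset\End(L_F)$ be compact and open. The integral of $|\det g|^s|\varepsilon(g)|^{-u}$ over $\Aut(L_F)\cap\Omega$ converges when all $|x_i|<1$. Its product with $\prod_{i\in J}(1-x_i)$ is a Laurent polynomial in $q^{-s}$.
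\end{lem}
\begin{proof}
The group $\Aut(L_F)$ is a finite union of cosets $g\bG(F)$. Left translation by $g$ multiplies the measure by a constant and the integrand by a monomial in $q^{-s}$, and it replaces $\Omega$ by $g^{-1}\Omega$. So it is enough to integrate over $\bG(F)$, where $|\omega|$ is a right Haar measure.

The set $\rho^{-1}(\Omega)\subseteq\widetilde\bG(F)$ is compact. Partition it into finitely many polydiscs on which the $D_i$ that occur are coordinate hyperplanes $y_i=0$, and on which $|\det|$, $|\varepsilon|$, and $|\omega|$ are constants times monomials in the $|y_i|$. On each polydisc the integral is a monomial times a product of integrals
\[
\int_{\pi^j\cO}|y|^{\nu_i-1+N_is-M_iu}\,dy=(1-q^{-1})\frac{x_i^j}{1-x_i},
\]
with each $i$ occurring at most once.
\end{proof}

\subsection{An explicit formula}
Choose $S$ so that the data above extend to $\Z[1/S]$ with the same properties. Thus $\cG\subseteq\GL(\cL[1/S])$ is a smooth closed subgroup scheme with connected fibers. The scheme $\widetilde\cG$ is smooth, and projective over $\End(\cL[1/S])$. The $\cD_i$ have relative normal crossings, and the three equalities of divisors hold on $\widetilde\cG$. By Lemma~\ref{lem:points} we may also assume that $\Aut(L_F)=\Aut(\cL_\cO)\bG(F)$ for all finite $F/\Q_p$ with $p\notin S$. For $I\subseteq J$, put
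\[
\cD_I=\bigcap_{i\in I}\cD_i,\qquad\cD_I^\circ=\cD_I\setminus\bigcup_{i\notin I}\cD_i,\qquad\cD_I^*=\cD_I\cap\rho^{-1}(0),
\]
with $\cD_\varnothing=\widetilde\cG$.

Let $F$ be a local field, possibly of positive characteristic, whose residue characteristic is not in $S$. Define $\cZ_F$ and $\cZ_F^*$ to be the sums of $|\det g|^s|\varepsilon(g)|^{-u}$ over the lattices $\cL_\cO g$, with $g\in\cG(F)$, that are contained in $\cL_\cO$ and in $\pi\cL_\cO$ respectively. In characteristic zero, $\cZ_F=\cZ_{\cL,F}(s,u)$.

\begin{pro}\label{pro:denef}
We have
\begin{align*}
|\cG(k)|\,\cZ_F&=\sum_{I\subseteq J}|\cD_I^\circ(k)|\prod_{i\in I}\frac{(q-1)x_i}{1-x_i}=\sum_{I\subseteq J}|\cD_I(k)|\prod_{i\in I}\frac{qx_i-1}{1-x_i},\\
|\cG(k)|\,\cZ_F^*&=\sum_{I\subseteq J}|\cD_I^*(k)|\prod_{i\in I}\frac{qx_i-1}{1-x_i}.
\end{align*}
\end{pro}
\begin{proof}
We argue as in~\cite[\S3]{Denef}. Since $\rho$ is proper, $\cG(F)\cap\End(\cL_\cO)=\cG(F)\cap\widetilde\cG(\cO)$. Each coset $\cG(\cO)g$ has $|\omega|$-measure $q^{-\delta}|\cG(k)|$. The points reducing to a given point of $\cD_I^\circ(k)$ form a polydisc $(\pi\cO)^\delta$, which contributes $q^{-\delta}\prod_{i\in I}(q-1)x_i/(1-x_i)$ to the integral. This gives the first equality. The second follows on writing each factor as $1+(qx_i-1)/(1-x_i)$ and expanding. Finally, $\cL_\cO g\subseteq\pi\cL_\cO$ if and only if $g$ reduces to a point of $\rho^{-1}(0)$.
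\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
Part (3) is Proposition~\ref{pro:denef} for $\cL_0$. For part (1), split the integral over $\Gamma\cap\End(\Lambda)$ along the finitely many cosets $g\Gamma_2$, and apply Lemma~\ref{lem:integrate} to $\Omega=g^{-1}\End(\Lambda)$. The lattice $\Omega_1$ is a finite disjoint union of products of compact open subsets of the factors of $\cE$. Hence $\zeta^\wedge_{\cL\otimes\cO_K,p}(s)$ is a combination, with coefficients that are monomials in $p^{\pm s}$, of products of two kinds of integrals.

The first kind, one for each $\p$, is covered by Lemma~\ref{lem:allprimes} for $\cL_0$. The second is the integral of $|\det|_p^{s-dm}$ over the invertible matrices in a compact open subset of $M_{ad}(\Q_p)$. By the Iwasawa decomposition, this is the additive integral over triangular matrices $(y_{ij})$ of $\prod_{j=1}^{ad}|y_{jj}|_p^{s-dm-j}$ times a locally constant function of compact support. It therefore has denominator $\prod_{j=0}^{ad-1}(1-p^{dm+j-s})$.

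The expression in part (1) is thus a Laurent polynomial in $p^{-s}$. It is also a power series with rational coefficients.
\end{proof}

\subsection{Analytic continuation}
\begin{proof}[Proof of Theorem~\ref{thm:abscissa}]
We follow~\cite{dSG}. If some local factor is not $1$, then there is an injective, non-surjective endomorphism of $\Lambda$. Its powers show that the factor diverges at $s=0$, so it has a pole with $\operatorname{Re}s\ge0$. Choose $0<\eta<1$ with $3\eta N_i\le1$ for all $i$. By Theorem~\ref{thm:main}(1), no local factor has a pole with $\operatorname{Re}s>\alpha(d)-\eta$. In particular $\alpha(d)$ is defined and positive.

In this half-plane $|x_{i,\p}|\le q_\p^{-2/3}$. Let $E_i$ be the field of constants of $D_i$, and let $l_i(\p)$ be the number of geometric components of $\cD_i$ defined over $k_\p$. The Lang--Weil estimate and Theorem~\ref{thm:main}(3) give
\[
\cZ_{\cL_0,K_\p}(s,u_d)=1+\sum_{i\in J}l_i(\p)\,x_{i,\p}+O(q_\p^{-7/6}).
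\]
For almost all $\p$, the number $l_i(\p)$ counts the primes of $E_i\otimes K$ of relative degree one over $\p$. Hence, by Theorem~\ref{thm:main}(2),
\[
\zeta^\wedge_{\cL\otimes\cO_K}(s)=H(s)\prod_{j=0}^{ad-1}\zeta(s-dm-j)\prod_{i\in J}\zeta_{E_i\otimes K}(N_is+\nu_i-M_iu_d).
\]
Here the last factors are products of Dedekind zeta functions, and $H$ is an Euler product that converges absolutely for $\operatorname{Re}s>\alpha(d)-\eta$ and is positive at $\alpha(d)$. So the series converges for $\operatorname{Re}s>\alpha(d)$ and continues as claimed. It has a pole at $\alpha(d)$ and no other pole on that vertical line. The asymptotic formula follows from the Tauberian theorem~\cite[Theorem~4.20]{dSG}.
\end{proof}

\section{Functional equations}\label{sec:fe}

In this section $L\ne0$ admits a grading. Fix one of weight $w=\wt(L)$, taking it to be the given natural grading in the situation of Theorem~\ref{thm:funeq}. Let $\xi_0:\mathbb G_m\to\bG$ be the cocharacter that acts on $L_j$ by $\lambda^j$. Enlarge $S$ so that the grading, the action of $\xi_0$ on $\widetilde\bG$, and a Levi decomposition of $\bG$ all extend to $\Z[1/S]$. Fix an integer $u\ge0$ and a finite extension $F/\Q_p$ with $p\notin S$.

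By Lang's theorem, $G=\cG_k$ has a Borel subgroup $B=T\ltimes U$ over $k$, with $T$ a torus and $\dim U=e$. Let $\Fr$ be the finite-order automorphism of the cocharacter lattice of $T$ induced by Frobenius, and let $\Xi_f$ be the fixed lattice of $\Fr^f$. By Hensel's lemma, $T\subseteq B$ lift to $\cO$. The lift of $T$ lies in a Borel subgroup, so it contains a maximal split torus of $\bG_F$, and the cocharacter lattice of that torus is $\Xi_1$. In particular $r_F=\operatorname{rk}\Xi_1$.

\subsection{Reciprocity}
For $f\in\Z\setminus\{0\}$, put $x_i(f,Y)=q^{f(M_iu-\nu_i)}Y^{N_i}$ and
\[
\cZ(f,Y)=\frac1{\#G(f)}\sum_{I\subseteq J}\#\cD_I(f)\prod_{i\in I}\frac{q^fx_i(f,Y)-1}{1-x_i(f,Y)} ,
\]
where schemes are reduced to $k$. Define $\cZ^*(f,Y)$ in the same way, using $\cD_I^*$. By Proposition~\ref{pro:denef}, for $f\ge1$ these functions give $\cZ_{F'}$ and $\cZ_{F'}^*$, with $Y=q^{-fs}$, for every local field $F'$ with residue field $k_f$.

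\begin{pro}\label{pro:reciprocity}
For all $f\ne0$,
\[
\cZ(-f,Y^{-1})=(-1)^{\operatorname{rk}\Xi_f}\,q^{fe}\,\cZ^*(f,Y).
\]
Moreover, let $c_i(f)$ be the coefficient of $Y^i$ in the power series $\cZ^*(f,Y)$. Then $c_i(j!-1)\to c_i(-1)$ in $\Q_\ell$ as $j\to\infty$, for every prime $\ell\ne p$.
\end{pro}
\begin{proof}
Let $\mathbb G_m$ act through $\xi_0$ by left multiplication. It acts on the space of endomorphisms with positive weights, and it preserves each $\cD_I$. The variety $\cD_I$ is smooth, quasi-projective, and of pure dimension $\delta-|I|$ if nonempty. Since $\rho$ is projective, every point of $\cD_I$ has a limit as $\lambda\to0$. The points with a limit as $\lambda\to\infty$ are exactly those of $\cD_I^*$. The fixed locus is smooth and lies in $\cD_I^*$, so it is projective.

For a connected component $C$ of the fixed locus, let $n_C^+$ and $n_C^-$ be the numbers of positive and negative weights on its normal bundle. By the theorem of Bia{\l}ynicki-Birula~\cite{BB,Hesselink}, the points flowing to $C$ as $\lambda\to0$, respectively $\lambda\to\infty$, form a bundle of affine spaces over $C$ of rank $n_C^+$, respectively $n_C^-$. Hence
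\begin{equation}\label{eq:bb}
\#\cD_I(f)=\sum_Cq^{fn_C^+}\#C(f),\qquad\#\cD_I^*(f)=\sum_Cq^{fn_C^-}\#C(f).
\end{equation}
Since $n_C^++n_C^-+\dim C=\delta-|I|$, it follows from~\eqref{eq:duality} that
\[
\#\cD_I(-f)=q^{-f(\delta-|I|)}\#\cD_I^*(f).
\]
Replacing $(f,Y)$ by $(-f,Y^{-1})$ inverts $x_i$, and so multiplies each factor $(q^fx_i-1)/(1-x_i)$ by $q^{-f}$. Therefore the sum in $\cZ(-f,Y^{-1})$ is $q^{-f\delta}$ times the sum in $\cZ^*(f,Y)$.

By Lang's theorem,
\begin{equation}\label{eq:order}
\#G(f)=\#(G/B)(f)\cdot q^{fe}\cdot\det(q^f-\Fr^f),
\end{equation}
and this is nonzero for $f\neq0$. Now $G/B$ is smooth and projective, $\delta=\dim G/B+e+\dim T$, and $\det(-\Fr^{-f})=(-1)^{\operatorname{rk}\Xi_f}$. Thus
\[
\#G(-f)=(-1)^{\operatorname{rk}\Xi_f}q^{-f(\delta+e)}\#G(f),
\]
which proves the first assertion. The second follows from~\eqref{eq:limit}, \eqref{eq:bb}, and~\eqref{eq:order}.
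\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:funeq}]
Enlarge $S$ so that $\cL[1/S]$ is generated by its component of degree one. We claim that
\[
\bG(F)\cap\pi\End(\cL_\cO)=\xi_0(\pi)\cdot\big(\bG(F)\cap\End(\cL_\cO)\big).
\]
The inclusion $\supseteq$ holds because $\xi_0(\pi)\in\pi\End(\cL_\cO)$. Conversely, suppose that $\xi_0(\pi)g\in\pi\End(\cL_\cO)$. For $x\in\cL_\cO$ of degree one we have $x\xi_0(\pi)g=\pi xg$, so $xg\in\cL_\cO$. Such elements generate $\cL_\cO$, and therefore $g\in\End(\cL_\cO)$.

Conjugation $D\mapsto\xi_0(\pi)D\xi_0(\pi)^{-1}$ multiplies $\operatorname{Der}_jL$ by $\pi^{-j}$. So left translation by $\xi_0(\pi)$ multiplies right Haar measure by $q^\kappa$. Also $\det\xi_0(\pi)=\pi^w$ and $\varepsilon(\xi_0(\pi))=\pi^{w'}$. Hence $\cZ_F^*=q^{\kappa+uw'-ws}\cZ_F$. Apply Proposition~\ref{pro:reciprocity} with $f=1$.
\end{proof}

\subsection{The degree}
Call a cocharacter \emph{positive} if all its weights on the Lie algebra are positive, and let $\wt(\xi)$ be the sum of these weights. Gradings of $L_F$ are the same as positive cocharacters of $\bG_F$. Maximal split tori of $\bG_F$ are conjugate~\cite[Theorem~15.14]{Borel}. So $w_F=\wt(L_F)$ is the least weight of a positive element of $\Xi_1$, and $w_F\le w$.

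Let $n_F$ be the number of positive $\xi\in\Xi_1$ of weight $w_F$. Each is determined by its $n$ weights, so $1\le n_F\le w^n$. Put
\[
h=\frac{q-1}{\gcd(q-1,(nw)!)},
\]
and enlarge $S$ so that $h>w^n+1$. Theorem~\ref{thm:degree} is contained in the following statement.

\begin{pro}\label{pro:leading}
As $Y\to\infty$,
\[
\cZ(1,Y)=\pm q^{-e}c\,Y^{-w_F}+O(Y^{-w_F-1}),
\]
where $c\in\Q$ has denominator prime to $h$ and $c\equiv n_F\pmod h$. In particular $c\ne0$.
\end{pro}
\begin{proof}
For $f\ge1$ we compute $\cZ^*(f,Y)$ over $F'=k_f((t))$. Write $\cO'=k_f[[t]]$ and $\cL'=\cL\otimes\cO'$. Since $G/B$ is projective, and $G(\cO')\to(G/B)(\cO')$ is onto by the lemmas of Lang and Hensel, we have the Iwasawa decomposition
\[
G(F')=\coprod_{\xi\in\Xi_f}G(\cO')\,U(F')\,\xi(t).
\]
Let $\mathcal X_\xi$ be the set of lattices $\cL'v$, with $v\in U(F')$, such that $\cL'v\xi(t)\subseteq t\cL'$. Then
\[
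\cZ^*(f,Y)=\sum_{\xi\in\Xi_f}|\mathcal X_\xi|\,q^{fu\langle\varepsilon,\xi\rangle}\,Y^{\wt(\xi)}.
\]
If $\mathcal X_\xi$ is nonempty, then the eigenvalues of some $v\xi(t)$ lie in $t\cO'$, so $\xi$ is positive. If $\xi$ is positive, then $\cL'\in\mathcal X_\xi$.

We claim that $|\mathcal X_\xi|\equiv1\pmod h$ when $\xi$ is positive and $\wt(\xi)\le w$. Let $\lambda\in k^\times$ act by the substitution $t\mapsto\lambda t$. This is the loop rotation familiar from affine Grassmannians. It preserves $U(F')$, $\cL'$, and $t\cL'\xi(t)^{-1}$, so it acts on $\mathcal X_\xi$ and fixes $\cL'$.

Let $\mathcal M=\cL'v\in\mathcal X_\xi$. Then $\mathcal M\subseteq t^{-w}\cL'$. Since $\det v=1$, Cramer's rule gives $t^{(n-1)w}\cL'\subseteq\mathcal M$. Suppose that $\mathcal M$ is fixed by an element $\lambda$ of order at least $nw$. The eigenvalues $\lambda^j$, for $-w\le j<(n-1)w$, are distinct. So $\mathcal M$ is generated by elements $t^jy$ with $0\ne y\in\cL\otimes k_f$. Choose a basis of $\cL\otimes k$ in which $U$ is upper unitriangular. The first nonzero coordinate of any element of $\cL'v$ then lies in $\cO'$, which forces $j\ge0$. Thus $\mathcal M\subseteq\cL'$, and $\mathcal M=\cL'$ because $\det v=1$.

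Every other point of $\mathcal X_\xi$ therefore has a stabilizer of order less than $nw$, and its orbit has size divisible by $h$. This proves the claim.

Now take $f=j!-1$ with $j$ large, so that $\Fr^f=\Fr^{-1}$ and $\Xi_f=\Xi_1$. Since $q\equiv1\pmod h$, we obtain
\[
c_i(f)=0\quad(i<w_F),\qquad c_{w_F}(f)\equiv n_F\pmod h .
\]
Let $j\to\infty$ in $\Q_\ell$, for each prime $\ell\mid h$. By Proposition~\ref{pro:reciprocity}, the same relations hold for $f=-1$. The same proposition gives $\cZ(1,Y^{-1})=\pm q^{-e}\cZ^*(-1,Y)$, and the result follows with $c=c_{w_F}(-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Since $W_i$ occurs for infinitely many $p$, we have $W_i(X,0)=1$. For large $p$ at which it occurs, the functional equation gives
\[
W_i(p,Y)=\pm p^{-A_i}Y^{-B_i}+O(Y^{-B_i-1})\qquad(Y\to\infty).
\]
Compare this with Proposition~\ref{pro:leading} for $F=\Q_p$ and $u=0$. We get $B_i=\wt(L\otimes\Q_p)$ and $n_{\Q_p}\equiv\pm p^{e-A_i}\equiv\pm1\pmod h$. As $1\le n_{\Q_p}<h-1$, it follows that $n_{\Q_p}=1$.

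Let $\mathbf T$ be a maximal torus of $\bG$ defined over $\Q$, and choose a large $p$ at which $\mathbf T$ splits. Then $\mathbf T_{\Q_p}$ is conjugate to the lift of $T$. Hence $\mathbf T_{\overline\Q}$ has exactly one positive cocharacter of least weight. This cocharacter is Galois invariant, so it defines a grading of $L$. Its weight is minimal over every field of characteristic zero, since over an algebraic closure every cocharacter is conjugate into $\mathbf T$. Therefore $\wt(L\otimes\Q_p)=\wt(L)$ for all $p$, and every $B_i$ equals $\wt(L)$.
\end{proof}

\section{Calculations for base extensions of Lie rings}\label{sec:examples}

\subsection{A lattice that is not finitely uniform}
We prove Theorem~\ref{thm:nonuniform}. The elliptic curve that appears is the one used in~\cite{dS01}. The quadratic congruence that produces it is of the kind met in~\cite{BKO} for a Heisenberg algebra over a truncated polynomial ring.

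Let $\cA=\Z\oplus\cA_1\oplus\cA_2$ be the graded commutative ring in which $\cA_1$ has basis $y_1,\dots,y_4$, $\cA_2$ has basis $z_1,z_2$, and
\[
y_1^2=z_1,\quad y_2^2=z_2,\quad y_3^2=z_1+z_2,\quad y_4^2=z_1-z_2 .
\]
All other products of the $y_i$ and $z_i$ are zero. Let $c_1,\dots,c_7$ be the elements $1$, $1+y_i$, $1+z_i$, and put $c_8=c_1+\dots+c_7$. Any seven of the $c_j$ are linearly independent, and none lies in $\cA_2$. Define
\[
\cL=\cA^2\oplus(\Z^2)^8\oplus\cA,
\]
where the last summand is central and
\[
\big[(\mathbf a;\mathbf b_1,\dots,\mathbf b_8),(\mathbf a';\mathbf b_1',\dots,\mathbf b_8')\big]=\det(\mathbf a,\mathbf a')+\sum_{j=1}^8\det(\mathbf b_j,\mathbf b_j')\,c_j\in\cA .
\]
Then $\cL$ has rank $37$, and $Z(\cL)=\gamma_2\cL=\cA$. Thus $a=0$ and $m=30$.

\begin{lem}\label{lem:aut}
Put $A=\cA\otimes\Q$. Then $\bG$ is the semidirect product of $1+\Hom(L/Z(L),Z(L))$ with the group of tuples $(g,g_1,\dots,g_8)\in\GL_2(A)\times\GL_2^8$ whose nine determinants all equal a scalar $\lambda\in\mathbb G_m$. Such a tuple acts on the center by $\lambda$. Moreover, $L$ is absolutely indecomposable.
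\end{lem}
\begin{proof}
The group described is connected and consists of automorphisms. For the converse we extend scalars to $\overline\Q$.

If $x=(\mathbf a;\mathbf b_1,\dots,\mathbf b_8)$, then $[x,L]$ is the sum of the ideal generated by the entries of $\mathbf a$ and the lines $\langle c_j\rangle$ with $\mathbf b_j\ne0$. The one-dimensional ideals of $A$ are the lines in $A_2$. So the lines of the form $[x,L]$ make up the subset $\mathbb P(A_2)\cup\{\langle c_1\rangle,\dots,\langle c_8\rangle\}$ of $\mathbb P(A)$. The connected group $\bG$ fixes its eight isolated points, and hence acts on the center by a scalar $\lambda$.

Modulo the center, $\bG$ preserves the $j$-th plane, which is $\{x:[x,L]\subseteq\langle c_j\rangle\}$. It also preserves $A^2$, the common centralizer of these planes. The induced map $g$ on $A^2$ multiplies $\det$ by $\lambda$. Therefore
\[
\det((\alpha\mathbf a)g,\mathbf a'g)=\lambda\alpha\det(\mathbf a,\mathbf a')=\det(\alpha(\mathbf ag),\mathbf a'g)
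\]
for all $\alpha\in A$, and $g$ is $A$-linear. This determines $\bG$.

If $L\otimes\overline\Q$ were a sum of two nonzero ideals, both would be nonabelian. The natural grading of one of them would give a subgroup of $\bG$ that is not scalar on the center.
\end{proof}

Let $p$ be odd and outside $S$, and write $\cA_\cO=\cA\otimes\cO$. Let $o_j$ be the number of orbits of $\SL_2(\cA_\cO)$, acting on the left, on the matrices in $M_2(\cA_\cO)$ of determinant $\pi^j$. An element of $\bG$ has determinant $\lambda^{22}$ and $\varepsilon=\lambda^7$. For $\lambda=\pi^j$, each $g_i$ contributes $1+q+\dots+q^j$ lattices, and the central automorphisms contribute $q^{30\cdot7j}$. Hence
\begin{equation}\label{eq:example}
\cZ_{\cL,F}(s,u)=\sum_{j\ge0}o_j\,(1+q+\dots+q^j)^8\,q^{j(210+7u-22s)} .
\end{equation}

\begin{lem}\label{lem:orbits}
Let $\mathsf E$ be the elliptic curve $y^2=x^3-x$. Then $o_1=(q+1)q^6$ and
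\[
o_2=(q+1)q^{13}+q^{16}+q^{10}(q-1)\big(|\mathsf E(k)|-q-1\big).
\]
\end{lem}
\begin{proof}
The ring $\cA_\cO$ is local. For $j\geq1$, the orbits of matrices with a unit entry correspond, by taking row spaces, to the kernels of surjections $\cA_\cO^2\to\cA_\cO/\pi^j$. Their number is $|\mathbb P^1(\cA_\cO/\pi^j)|=(q+1)q^{7j-1}$.

If $g$ has no unit entry, then its component of degree zero is divisible by $\pi$. This is impossible for $j=1$. For $j=2$ we may move $g$ in its orbit so that this component is $\pi I$. Then
\[
g=\pi\exp(P+Q)=\pi\big(I+P+Q-\tfrac12\det(P)I\big)
\]
with $P\in\mathfrak{sl}_2(F)\otimes\cA_1$ and $Q\in\mathfrak{sl}_2(F)\otimes\cA_2$. So $g$ is integral if and only if $\pi P$, $\pi Q$, and $\pi\det P$ are. The remaining freedom is left multiplication by $\exp(P'+Q')$ with $P',Q'$ integral, which replaces $(P,Q)$ by $(P+P',\,Q+Q'+\frac12[P',P])$. There are therefore $q^6\mathcal N$ such orbits, where
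\[
\mathcal N=\Big|\Big\{(P_1,\dots,P_4)\in\mathfrak{sl}_2(k)^4:\sum_i\det(P_i)\,y_i^2=0\Big\}\Big| .
\]

Let $\psi$ be a nontrivial additive character of $k$, let $\chi$ be the quadratic character, and let $\mathfrak g$ be their Gauss sum, so that $\mathfrak g^4=q^2$. Put
\[
\Sigma(\gamma)=\sum_{x,y,z\in k}\psi\big(\gamma(x^2+yz)\big).
\]
Then $\Sigma(0)=q^3$, and $\Sigma(\gamma)=q\mathfrak g\chi(\gamma)$ for $\gamma\ne0$. By orthogonality,
\[
q^2\mathcal N=\sum_{\alpha,\beta\in k}\Sigma(\alpha)\Sigma(\beta)\Sigma(\alpha+\beta)\Sigma(\alpha-\beta).
\]
The origin contributes $q^{12}$. On each of the four lines where one argument vanishes, the remaining terms carry $\chi$ of a cubic monomial and sum to zero. All other terms together give
\[
q^6\sum_{\alpha,\beta}\chi\big(\alpha\beta(\alpha^2-\beta^2)\big)=q^6(q-1)\big(|\mathsf E(k)|-q-1\big).
\]
The formula for $o_2$ follows.
\end{proof}

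\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Let $p$ be large and totally split in $K(\sqrt{-1})$, and put $\tau_p=p+1-|\mathsf E(\mathbb F_p)|$. Then $\zeta^\wedge_{\cL\otimes\cO_K,p}(s)=\cZ_{\cL,\Q_p}(s,u_d)^d$ by Theorem~\ref{thm:main}(2). By~\eqref{eq:example} and Lemma~\ref{lem:orbits}, the coefficient of $p^{-44s}$ is $R_1(p)+R_2(p)\tau_p$ for fixed polynomials $R_1$ and $R_2\ne0$.

Finite uniformity would make $\tau_p$ the value at $p$ of one of finitely many rational functions. Since $|\tau_p|\le2\sqrt p$, each function that occurs infinitely often is bounded at infinity, so $\tau_p$ would be bounded. But $p-(\tau_p/2)^2$ is a square whenever $p\equiv1\pmod4$~\cite[Chapter~18]{IR}. Only $O(\sqrt x)$ primes up to $x$ could then split totally in $K(\sqrt{-1})$, contrary to Chebotarev's theorem.
\end{proof}

\subsection{An exceptional prime}\label{sec:badprime}
Fix $p$. Let $\mathcal H$ and $\mathcal H'$ be the lattices of rank three defined by $[x,y]=z$ and $[x,y]=pz$, with $z$ central. Put $\cL=\mathcal H\oplus\mathcal H'$, and let $K$ be a quadratic field in which $p$ splits. Then $\Lambda$ has two summands of each type. By Proposition~\ref{pro:centroid}, automorphisms of $\Lambda\otimes\Q_p$ permute the four summands modulo the center. So a subring isomorphic to $\Lambda$ is specified by the following choices.
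\begin{itemize}
\item A new type for each summand, with each type used twice.
\item In each summand, a sublattice of $\langle x,y\rangle$ of some index $p^j$. The subring then meets $\langle z\rangle$ in index $p^j$ if the type is unchanged, in index $p^{j-1}$ if $\mathcal H$ becomes $\mathcal H'$, and in index $p^{j+1}$ if $\mathcal H'$ becomes $\mathcal H$.
\item A homomorphism from $\Z_p^8$ to the resulting finite quotient of the center.
\end{itemize}
Put $\Theta=(1-p^{8-2s})^{-1}(1-p^{9-2s})^{-1}$. A summand contributes $\Theta$, $p^{s-8}(\Theta-1)$, or $p^{8-s}\Theta$ in the three cases. With $\theta=1-\Theta^{-1}$, we get
\[
\zeta^\wedge_{\cL\otimes\cO_K,p}(s)=\Theta^4(1+4\theta+\theta^2)=\Theta^4\big((\theta+2)^2-3\big).
\]
Since $\theta$ is a nonconstant polynomial in $p^{-s}$, this is not the square of a rational function. It is therefore not a product of rational factors that depend only on $d$ and $K_\p$.

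\subsection{A twisted form of the Berman--Klopsch lattice}\label{sec:twist}
Let $\mathcal B$ be the lattice of class four and rank $25$ constructed in~\cite{BK}, with generators $x,y,z$. We use three facts from~\cite[Theorems~1.1 and~4.2]{BK}; see also~\cite[\S5.7]{BGS}.
\begin{itemize}
\item It has an automorphism $\iota$ that fixes $x$ and interchanges $y$ and $z$.
\item Its connected automorphism group is solvable. The cocharacters of a maximal torus give $x,y,z$ degrees $\alpha,\beta,\gamma$ with $\beta+\gamma=3\alpha$, and have weight $102\alpha$.
\item For $p>3$, its local factor has degree $-102$.
\end{itemize}
Let $\cL$ be the fixed lattice, in $\mathcal B\otimes\Z[\sqrt{-1}]$, of $\iota$ combined with complex conjugation. The maximal torus descends to $\Q$, and conjugation acts on its cocharacters by interchanging $\beta$ and $\gamma$. A rational cocharacter thus has $\beta=\gamma$, so $\alpha$ is even. The grading $(2,3,3)$ descends to $\cL$, and therefore $\wt(\cL)=\wt(L)=204$.

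For $p\equiv1\pmod4$ we have $\cL\otimes\Z_p\simeq\mathcal B\otimes\Z_p$, so $\zeta^\wedge_{\cL,p}(s)$ has degree $-102$. This refutes the first assertion of~\cite[Conjecture~1.8]{BKO}. For large $p\equiv3\pmod4$, Theorem~\ref{thm:degree} gives degree $-204$.

\subsection{Integral and rational gradings}\label{sec:integral}
Let $\cL$ have basis $z,x_1,x_2,x_3,y$ and nonzero brackets
\[
[z,x_1]=2x_2,\qquad[z,x_2]=2x_3,\qquad[z,y]=x_3 .
\]
It has a grading of weight $9$, with degrees $1,1,2,3,2$. The element $2y-x_2$ is central, so $L$ is the sum of $\Q$ and the filiform Lie algebra of dimension four. It is naturally graded, and $\wt(L)=8$.

A grading of $\cL$ of weight $8$ would have $\cL_2\oplus\cL_3=\langle x_2,x_3\rangle$ and $\cL_3=\langle x_3\rangle$. The component of $[\cL,\cL]$ of degree three would then be $[\cL_1,\cL_2]\subseteq2\Z x_3$. This is impossible, since $x_3\in[\cL,\cL]$. Hence $\wt(\cL)=9$.

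On the other hand, Theorem~\ref{thm:main}(2) and the computation in~\cite[\S5.4]{BGS} give, for almost all $p$,
\[
\zeta^\wedge_{\cL,p}(s)=\frac1{(1-p^{2-s})(1-p^{6-3s})(1-p^{8-4s})} .
\]
The symmetry factor is $-p^{16-8s}$, so its exponent is $\wt(L)$ and not $\wt(\cL)$.

\end{document}
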